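# Time–space asymptotics for the parabolic Anderson model with long-memory Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic Anderson equation $\partial_tu=\frac12\Delta u+Vu$, where the Gaussian noise $V$ has time covariance $|t|^{-\alpha_0}$ and a spatial covariance that is homogeneous of degree $-\alpha$. We prove the single law
$$\log\max_{|x|\le R}u(t,x)\sim t\,\Psi\big(d\,t^{-\alpha_0}\log R\big),$$
valid however $t+R$ tends to infinity. It joins Chen's spatial asymptotics to the quenched long-time behavior. The same variational function $\Psi$ gives the upper tail of $\log u(t,0)$ at speed $t^{\alpha_0}$. We compute $\Psi$ explicitly as $\alpha_0\to0$. In particular, the quenched Lyapunov exponent is asymptotic to $\mathsf c_0(d/(e\alpha_0))^{2/(4-\alpha)}$, where $\mathsf c_0$ is the constant of the time-independent model. For small $\alpha_0$, the rate function is not convex, the moments have a first-order transition, and the moment method does not give the height of the peaks.

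## 1. Introduction

We consider the equation
$$\partial_tu=\tfrac12\Delta u+Vu,\qquad u(0,\cdot)=1,\tag{1.1}$$
where $V$ is a centered generalized Gaussian field on $\mathbb R\times\mathbb R^d$ with
$$\operatorname{Cov}\big(V(s,x),V(t,y)\big)=|s-t|^{-\alpha_0}\gamma(x-y).$$
The spatial covariance is of one of the following types.

| Type | $\gamma(x)$ | Parameters |
|---|---|---|
| (I) | $\lvert x\rvert^{-\alpha}$ | $0<\alpha<d$ |
| (II) | $\prod_j\lvert x_j\rvert^{-\alpha_j}$ | $0<\alpha_j<1$, $\alpha=\sum_j\alpha_j$ |
| (III) | $\delta_0(x)$ | $d=\alpha=1$ |

We assume $\alpha_0>0$ and $2\alpha_0+\alpha<2$. The solution is given by the Feynman–Kac formula $u(t,x)=\mathbb E_x\exp\{\int_0^tV(t-s,B_s)ds\}$; see [11]. Here $\mathbb E_x,\mathbb P_x$ refer to the Brownian motion $B$, and $\mathbb E,\mathbb P$ refer to the noise. A coupling constant in front of $V$ can be removed by scaling. An initial condition bounded away from $0$ and $\infty$ changes $\log u$ by $O(1)$.

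Following work of Conus, Joseph, Khoshnevisan and Shiu [7, 8] on noise that is white in time, Chen [4, Theorems 1.2 and 1.3] proved that for fixed $t$, almost surely,
$$\log\max_{|x|\le R}u(t,x)\sim\mathsf c_{\alpha_0}\,t\,\big(d\,t^{-\alpha_0}\log R\big)^{2/(4-\alpha)}\qquad(R\to\infty).\tag{1.2}$$
The constant is $\mathsf c_{\alpha_0}=\frac{4-\alpha}4\big(\frac{4\mathcal E(\alpha_0,d,\gamma)}{2-\alpha}\big)^{(2-\alpha)/(4-\alpha)}$, with $\mathcal E$ the variation defined there. For $\alpha_0=0$ it is determined by
$$\pi(a):=\sup_{\|\varphi\|_2=1}\Big\{\sqrt{2a\,\mathcal I(\varphi)}-\tfrac12\|\nabla\varphi\|_2^2\Big\}=\mathsf c_0\,a^{2/(4-\alpha)},\tag{1.3}$$
where $\mathcal I(\varphi)=\iint\gamma(x-y)\varphi^2(x)\varphi^2(y)\,dx\,dy$.

When $\alpha_0=0$ the noise does not depend on time, and the long-time law is also known. By Chen [3], extending Carmona and Molchanov [2],
$$\log u(t,0)\sim t\,\pi(d\log t)\qquad\text{a.s.}\tag{1.4}$$

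The relation between time and space asymptotics was raised in [8, Remark 9.2]. Section 6 of [4] explains it for time-independent noise, and Remark 6.1 there leaves the case $\alpha_0>0$ open. For $\alpha_0>0$, the long-time growth of moments of fixed order is known [5, 6]. For the lattice model, Kalbasi, Mountford and Viens [12] showed that $t^{-1}\log u$ has a limit in $(0,\infty]$ and that $\log u=O(t\sqrt{\log t})$.

We have two objectives. The first is to find the height of the peaks in all joint regimes of $t$ and $R$. The second is to express the long-time growth rate through the spatial constant when the memory is long.

### 1.1. Results for fixed $\alpha_0$

For a bounded measurable $f$ on $\mathbb R^d$ and $\theta\in\mathbb R$, let
$$\mathcal P_\theta(f)=\lim_{t\to\infty}\frac1t\,\mathbb E\log\mathbb E_0\exp\Big\{\int_0^t\big(\theta V(s,B_s)+f(B_s)\big)ds\Big\}.$$
The limit exists by Lemma 2.2. The number $\lambda=\mathcal P_1(0)$ is the quenched Lyapunov exponent.

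Let $(\mathcal H,\|\cdot\|)$ be the Cameron–Martin space of $V$. Call $h\in\mathcal H$ *regular* if it is bounded and uniformly continuous, and write $h(s)=h(s,\cdot)$. Define
$$\Psi(a)=\sup\Big\{\int_0^1\mathcal P_1(h(s))\,ds:\ h\text{ regular},\ \tfrac12\|h\|^2\le a\Big\},\qquad a\ge0.$$

**Theorem 1.1.** *The function $\Psi$ is continuous and strictly increasing. It satisfies $\Psi(0)=\lambda\in(0,\infty)$ and $\Psi(a)\sim\mathsf c_{\alpha_0}a^{2/(4-\alpha)}$ as $a\to\infty$. For every $\varepsilon>0$ there are $c,C>0$ such that, for all $t\ge1$ and $R\ge0$,*
$$\mathbb P\bigg\{\bigg|\frac{\log\max_{|x|\le R}u(t,x)}{t\,\Psi(d\,t^{-\alpha_0}\log^+R)}-1\bigg|>\varepsilon\bigg\}\le C\exp\big\{-c\,(t^{\alpha_0}+\log^+R)\big\}.\tag{1.5}$$
*In particular, the ratio tends to $1$ almost surely as $t+R\to\infty$ with $t\in\mathbb N$.*

Thus the maximum grows like $e^{\lambda t}$ when $\log R\ll t^{\alpha_0}$. Formula (1.2) holds uniformly when $\log R\gg t^{\alpha_0}$, and $\Psi$ describes the passage between the two regimes.

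**Theorem 1.2.** *For $y\ge\lambda$ and $q>0$,*
$$\lim_{t\to\infty}t^{-\alpha_0}\log\mathbb P\{\log u(t,0)\ge yt\}=-\Psi^{-1}(y),$$
$$\lim_{t\to\infty}t^{-\alpha_0}\log\mathbb E\,u(t,0)^{q\,t^{\alpha_0-1}}=\Lambda(q):=\sup_{a\ge0}\{q\Psi(a)-a\}.$$

### 1.2. Results as $\alpha_0\to0$

Now fix $d$ and $\gamma$, and display the dependence on $\alpha_0$.

**Theorem 1.3.** *For every $a\ge0$,*
$$\lim_{\alpha_0\to0}\alpha_0^{2/(4-\alpha)}\,\Psi_{\alpha_0}(a/\alpha_0)=\mathsf c_0\,\big(\max\{a,\,d/e\}\big)^{2/(4-\alpha)}.$$
*In particular,*
$$\lambda_{\alpha_0}\sim\mathsf c_0\Big(\frac d{e\,\alpha_0}\Big)^{2/(4-\alpha)}\qquad(\alpha_0\to0).$$

For noise that is white in space, this reads $\lambda_{\alpha_0}\sim\frac34\sqrt[3]{2/3}\,(e\alpha_0)^{-2/3}$.

The first-moment bound on the maximum, optimized over the order of the moment, replaces $\Psi$ by
$$\widehat\Psi(a)=\inf_{q>0}\frac{\Lambda(q)+a}q.$$

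**Corollary 1.4.** *For all sufficiently small $\alpha_0$, the rate function $\Psi^{-1}$ is not convex, $\Lambda$ fails to be differentiable at some $q>0$, and $\Psi<\widehat\Psi$ on an open interval.*

### 1.3. Discussion and comment

The constant $d/e$ has a simple origin. In time $T$ the path can reach about $T^d$ places. According to (1.2) with $R=t=T$, the best of them offers the growth rate $\pi(d\,T^{-\alpha_0}\log T)$. If $\alpha_0=0$, the best choice is $T=t$, which gives (1.4). If $\alpha_0>0$, the best choice is $T=e^{1/\alpha_0}$. The substance of Theorem 1.3 is that no combination of different time scales does better.

The tail estimates of [4] come from moments through the Gärtner–Ellis theorem. So does the long-time upper tail of the KPZ equation in [9]. Corollary 1.4 shows that this route is not available here in general. We work instead with Cameron–Martin shifts, and we replace independence in time by convexity in the noise.

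Several ingredients are borrowed. We use the Gaussian inequalities of Borell [1] and Kwapień [14], and the Itô–Tanaka device [10]. Approximate superadditivity for fractional noise appears in [12]. Section 5 uses a hierarchy of good and bad blocks, in the spirit of Kesten and Sidoravicius [13].

We do not obtain a closed form for $\Psi$ at fixed $\alpha_0$, and we do not decide whether Corollary 1.4 holds for all $\alpha_0$. Our almost sure statement is for integer times.

We use the following notation. For a potential $W$, let $A_{s,t}(W)=\int_s^tW(r,B_r)dr$; the Appendix gives this a pathwise meaning. With $Q_z=z+[0,1)^d$ for $z\in\mathbb Z^d$, put
$$F_t^x(W)=\log\mathbb E_xe^{A_{0,t}(W)},\qquad G_t^z(W)=\sup_{x\in Q_z}F_t^x(W),$$
and $F_t=F_t^0$, $G_t=G_t^0$. For fixed $t$, the fields $\log u(t,\cdot)$ and $F_t^\cdot(V)$ have the same law.

A *block functional of length $t$* has the form
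$$\Gamma(W)=\sup_\nu\log\int\nu(dx)\,\mathbb E_x\big[e^{A_{0,t}(W)};\Omega\big],$$
or is a time translate of such a functional. Here $\Omega$ is an event for the path, and $\nu$ ranges over some set of probability measures on one cube. Block functionals are convex, so for $0<\delta\le1/2$,
$$\Gamma(W+g)\le(1-\delta)\,\Gamma\Big(\frac W{1-\delta}\Big)+\delta\,\Gamma(g/\delta),\tag{1.6}$$
$$\Gamma(W+g)\le(1-2\delta)\,\Gamma(W)+\delta\,\Gamma(2W)+\delta\,\Gamma(g/\delta).\tag{1.7}$$

We write $(\mathcal H_\gamma,\|\cdot\|_\gamma)$ for the reproducing kernel space of $\gamma$, and $P_s$ for the heat semigroup. For $h\in\mathcal H$ we put $h_t(s,x)=h(s/t,x)$, so that $\|h_t\|^2=t^{\alpha_0}\|h\|^2$.

Section 2 treats the quenched behavior under a shift of the noise. Sections 3 and 4 prove the lower and upper bounds in Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3 and Corollary 1.4. The auxiliary estimates are in the Appendix.

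## 2. Quenched asymptotics under a shifted potential

In this section $|\theta|\le K\sqrt{\alpha_0}$. The constants $C$ depend only on $K$, on $\gamma$, and on an upper bound $\bar\alpha_0<1-\alpha/2$ for $\alpha_0$. For fixed $\alpha_0$ the condition on $\theta$ is no restriction; the uniformity is needed in Section 5.

Call a deterministic potential $f$ *tame* if $\sup_s\|f(s)\|_\infty\le K$ or $\sup_s\|f(s)\|_\gamma\le K$. By Lemma A.2(i), a tame $f$ satisfies $\sup_xF_t^x(qf)\le C_qt$ for every real $q$ and all $t\ge1$. Put
$$b(t)=(\alpha_0t^{-\alpha_0}\log t)^{1/2}.$$

We first localize the path. Let $W=\theta V+f$ with $f$ tame, and let $\Omega=\{\sup_{s\le t}|B_s-B_0|\le t^4\}$. The Cauchy–Schwarz inequality gives
$$\frac{\mathbb E_x[e^{A_{0,t}(W)};\Omega^c]}{\mathbb E_x[e^{A_{0,t}(W)};\Omega]}\le C\exp\Big\{\tfrac12F_t^x(2W)+F_t^x(-W)-ct^7\Big\}.$$
By Lemma A.1, restricting to $\Omega$ therefore lowers $G_t^z(W)$ by at most a random variable that does not depend on $f$ and has mean at most $C$. We call this step *localization*. With the Markov property, it yields, for integers $M\ge1$,
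$$\mathbb EG^z_{Mt}(W)\le C+\sum_{i=0}^{M-1}\mathbb E\max_{z'}G_t^{z'}\big(W(it+\cdot)\big),\tag{2.1}$$
where $z'$ ranges over $O((Mt)^{4d})$ sites.

**Lemma 2.1.** (a) *For $t\ge1$, $\ 0\le\mathbb EG_t(\theta V)\le Ct$.*

(b) *Let $t\ge2$. Let $\Gamma_i$ be at most $t^K$ block functionals of length $t$, and let $W_i=\theta V+f_i$ with $f_i$ tame. If $m\ge-Kt$ and $m\ge\max_i\mathbb E\Gamma_i(W_i)$, then*
$$\mathbb E\big(\max_i\Gamma_i(W_i)-m\big)_+\le Ct\,b(t).$$

*Proof.* Apply Lemma A.4 to the convex function $V\mapsto\Gamma_i(W_i/(1-\delta))$. Then use (1.6) and Lemmas A.2(i) and A.3(i). With probability at least $1-e^{-r^2/2}$,
$$\Gamma_i(W_i)\le(1-\delta)\,\mathbb E\Gamma_i\Big(\frac{W_i}{1-\delta}\Big)+Ct\Big(\beta+\frac{\beta^2}\delta\Big),\qquad\beta=|\theta|\,r\,t^{-\alpha_0/2}.$$
A union bound and integration in $r$ give
$$\mathbb E\Big(\max_i\Gamma_i(W_i)-(1-\delta)\max_i\mathbb E\Gamma_i\Big(\frac{W_i}{1-\delta}\Big)\Big)_+\le Ct\Big(b(t)+\frac{b(t)^2}\delta\Big).\tag{2.2}$$

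Put $\phi(t,\theta)=t^{-1}\mathbb EG_t(\theta V)$, which is nonnegative by Jensen's inequality. For $t\ge16$ let $t'=t/\lfloor\sqrt t\rfloor$. By (2.1) and (2.2) with $\delta=c\,b(t')$,
$$\phi(t,\theta)\le\phi\Big(t',\frac\theta{1-c\,b(t')}\Big)+\frac Cc\,b(t')+\frac Ct.$$
Iterate until the time falls below $16$. At each step $\log t$ is multiplied by a factor in $[0.5,0.61]$. Since $b(t)=\sqrt{xe^{-x}}$ with $x=\alpha_0\log t$, the sum of the numbers $b(t')$ is bounded by a universal constant. For small $c$, the coupling therefore at most doubles. Lemma A.1 bounds $\phi$ on $[1,16]$, and (a) follows.

For (b), part (a) and convexity give $\mathbb E\Gamma_i(2W_i)\le Ct$. Hence
$$(1-\delta)\,\mathbb E\Gamma_i\Big(\frac{W_i}{1-\delta}\Big)\le(1-2\delta)m+C\delta t\le m+C\delta t.$$
Take $\delta=b(t)/2$ in (2.2). ∎

Applied to a single functional with mean at least $-Kt$, part (b) gives
$$\mathbb E|\Gamma-\mathbb E\Gamma|\le Ct\,b(t).\tag{2.3}$$

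For a bounded $f$ on $\mathbb R^d$, put $\mathcal P^t_\theta(f)=t^{-1}\sup_z\mathbb EG_t^z(\theta V+f)$.

**Lemma 2.2.** *The limit $\mathcal P_\theta(f)$ exists and is finite. For fixed $\alpha_0$,*
$$\mathcal P^t_\theta(f)\le\mathcal P_\theta(f)+o(1)\qquad(t\to\infty),\tag{2.4}$$
*uniformly over bounded sets of $\theta$ and $\|f\|_\infty$. If $f$ is also tame and $t\ge2$ is an integer, then*
$$\mathcal P_\theta(f)\le\mathcal P^t_\theta(f)+C\sum_{k\ge0}b\big(t^{2^k}\big)+\frac Ct.\tag{2.5}$$

*Proof.* Let $W=\theta V+f$, and define
$$H_t^{z,z'}(W)=\log\int_{Q_z}\mathbb E_x\big[e^{A_{0,t}(W)};B_t\in Q_{z'}\big]dx,\qquad\ell_t=\sup_{z,z'}\mathbb EH_t^{z,z'}(W).$$
Jensen's inequality gives $\ell_t\ge-Ct$. Time reversal of $B$ and $V$ gives $\mathbb EH_t^{z,z'}=\mathbb EH_t^{z',z}$.

Force the path to travel alternately from $Q_z$ to $Q_{z'}$ and back, in blocks of length $t$. Precede each block by a connecting interval of length $1$. By the kernel bound in Lemma A.1, a connection within one cube costs at most $C$ in expectation. The first connection and the final incomplete block have finite expected cost. Hence
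$$\liminf_{s\to\infty}\frac1s\,\mathbb EF_s(W)\ge\frac{\ell_t-C}{t+1}.\tag{2.6}$$

In the other direction, localize $G^z_{t+1}(W)$ and split off the first unit of time by Hölder's inequality. The Brownian transition density at time $1$ is at most $1$. The localized functional is therefore at most
$$\delta\,G_1^z(W/\delta)+(1-\delta)\log\sum_{z',z''}\exp H_t^{z',z''}\Big(\frac{W(1+\cdot)}{1-\delta}\Big),$$
where the sum has polynomially many terms. Convexity and Lemma 2.1 give
$$(t+1)\,\mathcal P_\theta^{t+1}(f)\le\ell_t+C_\delta+C\big(\delta t+t\,b(t)+\log t\big).$$
Here $\delta$ is arbitrary, and $\mathbb EF_s(W)\le s\mathcal P^s_\theta(f)$. Together with (2.6), this proves that the limit exists, that (2.4) holds, and that $\ell_t/t\to\mathcal P_\theta(f)$.

Finally, (2.1) with $M=t$ and Lemma 2.1(b) give $\mathcal P_\theta^{t^2}(f)\le\mathcal P_\theta^t(f)+Cb(t)+C/t^2$. Iterating proves (2.5). ∎

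Define
$$S(\theta,r)=\sup\Big\{\int_0^1\mathcal P_\theta(h(s))\,ds:\ h\text{ regular},\ \|h\|\le|r|\Big\},$$
so that $\Psi(a)=S(1,\sqrt{2a})$.

**Proposition 2.3.** *Fix $\alpha_0$ and let $t\to\infty$.*

(i) *For regular $h$, $\ t^{-1}F_t(\theta V+h_t)\to\int_0^1\mathcal P_\theta(h(s))ds$ in $L^1$, locally uniformly in $\theta$.*

(ii) *Uniformly for bounded $\theta$ and $r$,*
$$\mathbb E\sup_{\|h\|\le r}G_t(\theta V+h_t)\le t\big(S(\theta,r)+o(1)\big).$$

*Proof.* Let $f$ be a bounded potential equal to $f_j$ on the $j$-th of $J$ equal subintervals of $[0,1]$. By (2.1) with $M=J$, Lemma 2.1(b) and (2.4),
$$\frac1t\,\mathbb EG_t(\theta V+f_t)\le\frac1J\sum_j\mathcal P_\theta(f_j)+o(1),\tag{2.7}$$
uniformly over bounded $\theta$ and $\|f\|_\infty$. Performing the construction of (2.6) on each subinterval gives the matching lower bound for $t^{-1}\mathbb EF_t(\theta V+f_t)$. A regular $h$ is a uniform limit of such step functions on $[0,1]\times\mathbb R^d$. So (i) follows from (2.3). Convexity in $\theta$ gives the local uniformity.

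For (ii), let $h^\epsilon$ be the convolution of $h$ with the space–time Gaussian kernel of variance $\epsilon$. It is regular, and $\|h^\epsilon\|\le\|h\|$. Fix $\delta$. By Lemmas A.2(i) and A.3(ii), we can choose $\epsilon$ such that
$$G_t\big((h-h^\epsilon)_t/\delta\big)\le t\qquad\text{whenever }\|h\|\le r.$$
By (1.7) and Lemma 2.1(a), replacing $h$ by $h^\epsilon$ costs at most $C\delta t$ in expectation, with $C$ independent of $\epsilon$.

The functions $h^\epsilon$ are uniformly bounded and uniformly Lipschitz. Suppose that $|h^\epsilon|\ge\eta$ at $n$ points whose spatial coordinates are at mutual distance at least $D$. The covariance of the mollified noise vanishes at spatial infinity. The Cauchy–Schwarz inequality in $\mathcal H$ therefore gives
$$n\eta\le r\big(C_\epsilon n+n^2o_D(1)\big)^{1/2}.$$
For large $D$ this bounds $n$. Thus $\{|h^\epsilon|\ge\eta\}$ is covered by a bounded number of cylinders of radius $D$. It follows that the family $\{h^\epsilon\}$, restricted to $[0,1]\times B(0,2t^4)$, has a $3\eta$-net in the supremum norm whose cardinality is polynomial in $t$. We may choose the net inside the family.

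Localize, pass to this net, and apply Lemma 2.1(b). The means are bounded by (2.7), after uniform approximation by step functions. The expected supremum is then at most $t(S(\theta,r)+C\delta+3\eta+o(1))$. ∎

Put $\kappa=1-\alpha/4$ and $\kappa_0=\kappa-\alpha_0/2$.

**Lemma 2.4.** *The function $S$ is finite and convex on $\mathbb R^2$, and*
$$S(\theta,r)=w\,S(w^{-\kappa_0}\theta,\,w^{-\kappa}r)\quad(w>0),\qquad S(\theta,r)\ge\pi(r^2/2).\tag{2.8}$$
*The function $\Psi$ is continuous and strictly increasing, and $\Psi(a)\sim S(0,\sqrt2)\,a^{2/(4-\alpha)}$ as $a\to\infty$.*

*Proof.* Convexity is inherited from $F_t$. Lemmas 2.1(a) and A.2(i) give
$$\mathcal P_\theta(f)\le C(1+\|f\|_\gamma^2),\tag{2.9}$$
so $S$ is finite by Lemma A.3(i). The identity in (2.8) is Brownian scaling.

For a normalized Schwartz function $\varphi$,
$$\mathcal P_\theta(f)\ge\mathcal P_0(f)\ge\int f\varphi^2-\tfrac12\|\nabla\varphi\|_2^2.$$
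Take for $h$ the normalized image of $1_{[0,1]}\otimes\varphi^2$ under the covariance operator. Since $|s-s'|^{-\alpha_0}\ge1$ on $[0,1]^2$, this gives the inequality in (2.8). The behavior of $\Psi$ at infinity follows from scaling and the continuity of $S$.

Choose a regular $h$, supported in $(0,1)$ in time, with $\int_0^1\mathcal P_1(h(s))ds>\lambda$. Its compression $h_\epsilon$ has the same property and has norm $\epsilon^{\alpha_0/2}\|h\|$. Hence $S(1,r)>\lambda$ for all $r>0$. By convexity, $S(1,\cdot)$ is strictly increasing on $[0,\infty)$. ∎

## 3. Lower bounds

### 3.1. The Lyapunov exponent

Let $m_n\sim\sqrt{2\log n}$ be the expected maximum of $n$ independent standard normal variables. Let $\varphi$ be smooth, positive and exponentially decaying, with $\|\varphi\|_2=1$ and $\nabla\log\varphi$ bounded and Lipschitz. Such functions suffice in (1.3).

**Lemma 3.1.** *For small $\eta>0$ there is $D$, not depending on $\alpha_0$, with the following property. For $\theta\ge0$, large $T$ and $n=\lfloor\eta T/D\rfloor^d$,*
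$$\mathcal P_\theta(0)\ge\theta\,T^{-\alpha_0/2}\mathcal I(\varphi)^{1/2}\Big[(1-\eta)^{3/2}m_n-2\sqrt{\eta\log n}\Big]-\tfrac12\|\nabla\varphi\|_2^2-\frac{d\eta}2.$$

*Proof.* Let $Y$ be the stationary diffusion with drift $\nabla\log\varphi$. Let $y$ be a piecewise linear path with $y_0=0$, possibly depending on $V$. Girsanov's theorem for $Y+y$ and Jensen's inequality give
$$\int\varphi^2(x)F_t^x(\theta V)\,dx\ge\theta\int_0^t\big\langle V(s),\varphi^2(\cdot-y_s)\big\rangle ds-\frac t2\|\nabla\varphi\|_2^2-\frac12\int_0^t|\dot y_s|^2ds.$$
The left side has mean $\mathbb EF_t(\theta V)$.

Take $n$ sites of $D\mathbb Z^d$ in $[0,\eta T]^d$, including $0$. In each period of length $T$, let $y$ move linearly for time $\eta T$ and then rest at one of these sites. Choose the site at which the noise integral over the resting time is largest.

The noise integral at a fixed site over a time $\tau$ has variance $k_1\tau^{2-\alpha_0}\mathcal I(\varphi)$, with $k_1\ge1$. For large $D$, the correlations between different sites are at most $\eta$. Slepian's inequality then gives the term containing $m_n$.

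There are $n^2$ possible moves. The noise integral along each has variance at most $k_1(\eta T)^{2-\alpha_0}\mathcal I(\varphi)$, which gives the term $2\sqrt{\eta\log n}$. A move has kinetic cost at most $d\eta T/2$. ∎

Taking $\theta$ large shows that $\mathcal P_\theta(0)>0$. By scaling, $\lambda>0$.

### 3.2. The peaks

Given $t\ge1$ and $L\ge0$, set
$$w=\max\big\{1,(2Lt^{-\alpha_0})^{1/(2\kappa)}\big\},\qquad T=wt,\qquad\theta=w^{-\kappa_0},$$
$$r=w^{-\kappa}\sqrt{2Lt^{-\alpha_0}},\qquad\rho=T^{\alpha_0/2}/\theta.$$
Then
$$\max\{\theta,r\}=1,\qquad\rho^2=\max\{t^{\alpha_0},2L\},\qquad r^2\rho^2=2L,\qquad t\Psi(Lt^{-\alpha_0})=TS(\theta,r).\tag{3.1}$$
The field $\log u(t,x)$ has the law of $F_T^{\sqrt w\,x}(\theta V)$. Moreover $T\to\infty$ as $\rho\to\infty$. By (2.8) and $\lambda>0$, the numbers $S(\theta,r)$ are bounded away from $0$.

**Proposition 3.2.** *For $\varepsilon>0$ there is $c>0$ such that, when $\rho$ is large,*
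$$\mathbb P\big\{\log u(t,0)\ge(1-\varepsilon)\,t\Psi(Lt^{-\alpha_0})\big\}\ge e^{-L-\varepsilon\rho^2},\tag{3.2}$$
*and, if $L=d\log^+R$,*
$$\mathbb P\Big\{\log\max_{|x|\le R}u(t,x)<(1-\varepsilon)\,t\Psi(Lt^{-\alpha_0})\Big\}\le e^{-c\rho^2}.\tag{3.3}$$

*Proof.* It suffices to consider sequences along which $\rho\to\infty$ and $(\theta,r)\to(\theta_*,r_*)$. Put $S_*=S(\theta_*,r_*)$ and fix a small $\varepsilon'>0$.

Suppose first that $r_*>0$. Choose a regular $h$ with $0<\|h\|<r_*$ and
$$\int_0^1\mathcal P_{\theta_*}(h(s))\,ds>S_*-\varepsilon'.$$
Put $k=h_T/\theta$, so that $\|k\|=\rho\|h\|$. Let $\xi_x$ be the standard normal variable associated with the spatial translate of $k/\|k\|$ by $x$. Define
$$E_x=\big\{F_T^x(\theta V)\ge T(S_*-\varepsilon'),\ \ \big|\xi_x-\|k\|\big|\le1\big\}.$$
By Proposition 2.3(i), the event $E_0$ eventually has probability at least $1/2$ under the law of $V+k$. The Cameron–Martin formula gives
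$$p:=\mathbb P(E_x)\ge\tfrac12e^{-\|k\|^2/2-\|k\|}.$$
This proves (3.2).

Fix $\eta>0$. By Lemma A.3(iii), there is $D$, independent of $T$, such that $\xi_x$ and $\xi_{x'}$ have correlation at most $\eta$ when $|x-x'|\ge D$. For such a pair,
$$\mathbb P(E_x\cap E_{x'})\le p_2:=\exp\Big\{-\frac{(\|k\|-1)^2}{1+\eta}\Big\}.$$
Since $\|h\|<r_*$, the ball of radius $R$ eventually contains $n=\lceil e^{\|k\|^2/2}\rceil$ points at mutual distance at least $D$. Let $\mathcal M(W)$ be the maximum of $F_T^x(W)$ over these points. The second moment inequality gives
$$\mathbb P\{\mathcal M(\theta V)\ge T(S_*-\varepsilon')\}\ge\tfrac12\min\{np,\ p^2/p_2\}\ge e^{-2\eta\rho^2}.\tag{3.4}$$

If $r_*=0$, use only the point $0$ and $h=0$. Then (3.2) and the conclusion of (3.4) follow directly from Proposition 2.3(i).

It remains to raise the probability in (3.4). Put $\delta=4\sqrt\eta$. By Lemma A.4, with probability at least $1-e^{-2\eta\rho^2}$ there is $k'$ with
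$$\|k'\|\le\delta\rho,\qquad\mathcal M(\theta V-\theta k')\ge T(S_*-\varepsilon').$$
Lemmas A.2(i) and A.3(i) give $\mathcal M(-\theta k'/\delta)\le CT$. Also $\mathcal M(2\theta V)\le CT$ outside an event of probability $e^{-\rho^2}$. This follows from Lemma A.4 with radius $3\rho$, (1.6), Lemma 2.1(a), and a union bound over at most $2e^{\rho^2/2}$ points. Now (1.7) yields
$$(1-2\delta)\,\mathcal M(\theta V)\ge T(S_*-\varepsilon'-C\delta).$$
Taking $\varepsilon'$ and $\eta$ small proves (3.3). ∎

## 4. Tail probability and proof of the upper bounds

**Proposition 4.1.** *For $\varepsilon>0$ there is $c>0$ such that, when $\rho$ is large,*
$$\mathbb P\Big\{\log\max_{|x|\le1}u(t,x)\ge(1+\varepsilon)\,t\Psi(Lt^{-\alpha_0})\Big\}\le e^{-L-c\rho^2}.$$

*Proof.* We use the notation of (3.1) and fix $\eta>0$. The function $V'\mapsto\sup_{\|h\|\le r+\eta}G_T(\theta V'+h_T)$ is convex. By Proposition 2.3(ii) and Lemma A.4, it is at most $T(S(\theta,r+\eta)+\eta)$ on a set of probability at least $1/2$.

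If $\|k\|\le(r+\eta)\rho$, then $\theta k=h_T$ for some $h$ with $\|h\|\le r+\eta$. Borell's inequality therefore gives
$$\mathbb P\big\{G_T(\theta V)>T(S(\theta,r+\eta)+\eta)\big\}\le e^{-(r+\eta)^2\rho^2/2}\le e^{-L-\eta^2\rho^2/2}.$$
The ball of radius $\sqrt w$ is covered by polynomially many unit cubes in $\rho$. The uniform continuity and positivity of $S$ complete the proof. ∎

*Proof of Theorem 1.1.* Take $L=d\log^+R$ and cover the ball of radius $R$ by $Ce^L$ unit balls. Proposition 4.1 and (3.3) give (1.5).

The Borel–Cantelli lemma gives almost sure convergence for $t\in\mathbb N$ and $R\in\{0,1,2,4,\dots\}$. Monotonicity in $R$ extends it to all $R$. Indeed, by Lemma 2.4, doubling $R$ changes the denominator by a factor $1+o(1)$ as $t+R\to\infty$.

The properties of $\Psi$ were proved in Lemma 2.4 and Section 3.1. Comparison with (1.2) at $t=1$ identifies $S(0,\sqrt2)=\mathsf c_{\alpha_0}$. ∎

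*Proof of Theorem 1.2.* The first limit follows from (3.2) and Proposition 4.1 with $L=at^{\alpha_0}$, because $\Psi$ is continuous and strictly increasing. The lower bound in the second limit also follows from (3.2).

For the upper bound, let $p=qt^{\alpha_0-1}$ and apply Proposition 4.1 with $L=0,1,2,\dots$. For large $t$,
$$\mathbb Eu(t,0)^p\le e^{(1+\varepsilon)pt\lambda}+\sum_{L\ge0}e^{(1+\varepsilon)pt\,\Psi((L+1)t^{-\alpha_0})-(1+c)L}\le Ce^{t^{\alpha_0}\Lambda((1+\varepsilon)q)}.$$
The function $\Lambda$ is finite and convex, hence continuous. Let $\varepsilon\to0$. ∎

## 5. Link to the case of time independence

In this section $n=1/\alpha_0\to\infty$ and $\theta=\sqrt{\alpha_0}$. Apply (2.8) with $w=\alpha_0^{-1/(2\kappa_0)}$, and note that $\alpha_0^{\alpha_0}\to1$. By monotonicity in $a$, Theorem 1.3 reduces to
$$S(\theta,\sqrt{2a})\longrightarrow\pi(\max\{a,d/e\}).\tag{5.1}$$

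For the lower bound, (2.8) gives $S(\theta,\sqrt{2a})\ge\pi(a)$. Lemma 3.1 with $T=e^n$, followed by $\eta\to0$, gives
$$\liminf\mathcal P_\theta(0)\ge\sup_\varphi\Big\{\sqrt{2(d/e)\,\mathcal I(\varphi)}-\tfrac12\|\nabla\varphi\|_2^2\Big\}=\pi(d/e).$$

For the upper bound, fix $a_2>\max\{a,d/e\}$ and $v>\pi(a_2)$. We show that $\limsup S(\theta,\sqrt{2a})\le v$. Choose $a_1\in(a,a_2)$, $a_3>a_2$ and $\delta\in(0,1/4)$ such that
$$\pi\big(a_3/(1-2\delta)^2\big)<v.$$

**Step 1: reduction to a static potential and a finite time.** Let $\|h\|^2\le2a$, and let $E=\{s\in[0,1]:\|h(s)\|_\gamma^2>2a_1\}$. Lemma A.3(i) gives $|E|\le(k_0a/a_1)^n\to0$. By (2.9) and the same lemma, $E$ contributes at most $o(1)$ to $\int_0^1\mathcal P_\theta(h(s))ds$. It is therefore enough to bound $\mathcal P_\theta(f)$ uniformly over bounded $f$ with $\|f\|_\gamma^2\le2a_1$.

Put $\Delta=a_2-d/e$, and choose $\sigma>0$ with $(2d+1)\sigma<\Delta/2$. For integers $T_0$ and $J$ to be chosen, let
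$$M=\lceil e^{\sigma n}\rceil,\qquad T=T_0M^J,\qquad X=J\sigma.$$
By (2.5),
$$\mathcal P_\theta(f)\le\mathcal P_\theta^T(f)+C\sum_{k\ge0}\big(2^kXe^{-2^kX}\big)^{1/2}+o(1).\tag{5.2}$$
The series is small for large $X$. After translating $f$, it remains to bound $\mathbb EG_T(\theta V+f)$.

**Step 2: a lattice problem.** For a potential $W$, define the excess
$$e(i,z)=\Big(T_0^{-1}G^z_{T_0}\big(W(iT_0+\cdot)\big)-v\Big)_+,\qquad0\le i<M^J.$$
Let $\mathcal Z$ be the set of sequences $(z_i)$ in $\mathbb Z^d$ with $z_0=0$ and $\sum_i|z_{i+1}-z_i|\le K_1T$.

The sequence of cubes containing $B_{iT_0}$ lies outside $\mathcal Z$ with probability at most $e^{(C-K_1)T}$, where $C$ does not depend on $T_0$. Given $K_1$ and $\varepsilon>0$, we have $|\mathcal Z|\le e^{\varepsilon T}$ when $T_0$ is large. The Markov property and the Cauchy–Schwarz inequality give
$$G_T(W)\le\log2+\max\Big\{T(v+\varepsilon)+T_0\max_{\mathcal Z}\sum_ie(i,z_i),\ \ \tfrac12G_T(2W)+\tfrac12(C-K_1)T\Big\}.\tag{5.3}$$

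By Lemma 2.1, we can fix $K_1$ such that, for $W=\theta V+f$, the second entry is negative with probability at least $3/4$. We then fix $T_0$ so large that $|\mathcal Z|\le e^{\varepsilon T}$ and that Lemma A.2(ii) holds with the parameters $a_3/(1-2\delta)^2$ and $v$.

**Step 3: bad columns are rare.** In Steps 3 and 4, take $W=\theta V$. A *block of level $j$* is an index interval $I=[lM^j,(l+1)M^j)$. Given $\eta>0$, call $(I,z)$ *bad* if
$$\sum_{i\in I}e(i,z)>\eta|I|.$$

*Claim.* For every $m\ge1$ there is $D$ with the following property. Let $\eta>0$, let $n$ be large, and let $0\le j\le J$. For any blocks $I_1,\dots,I_m$ of level $j$, and any sites $z_1,\dots,z_m$ at mutual distance at least $D$,
$$\mathbb P\{\text{all }(I_l,z_l)\text{ are bad}\}\le\exp\{-m\,a_2\,e^{j\sigma}n\}.\tag{5.4}$$

To prove this, take the radius $R_0$ of Lemma A.2(ii) for $K'=\sqrt{4ma_2}/(1-2\delta)$. Let $\Pi_z$ be the corresponding projections of Lemma A.3(iv), acting on the space variable. Fix $a'\in(a_2,a_3)$, and choose $D$ such that $\sum_l\Pi_{z_l}\le(a'/a_2)\,\mathrm{Id}$.

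Since $\theta\to0$, Lemma A.1 shows that the following holds on a set of noises $V'$ of probability at least $1/2$. For every $l$, the average over $i\in I_l$ of $G^{z_l}_{T_0}\big(\theta V'(iT_0+\cdot)/\delta\big)_+$ is at most $\eta/2$. By Lemma A.4, outside an event whose probability is at most the right side of (5.4),
$$\theta V=\theta V'+g,\qquad\|g\|^2\le2ma_2e^{j\sigma},$$
with $V'$ in this set. For at least one $l$ we then have $\|\Pi_{z_l}g\|^2\le2a'e^{j\sigma}$.

The time interval corresponding to $I_l$ has length $\tau=T_0M^j$, and $\tau^{\alpha_0}\ge e^{j\sigma}$. Let $E$ be the set of times in it at which
$$\|\Pi_{z_l}g(s)\|_\gamma^2>2a_3\qquad\text{or}\qquad\|g(s)\|_\gamma^2>4ma_2.$$
Lemma A.3(i) gives
$$\frac{|E|}\tau\le\Big(\frac{k_0a'}{a_3}\Big)^n+\Big(\frac{k_0}2\Big)^n\to0,\qquad\frac1\tau\int_E\|g(s)\|_\gamma^2\,ds\to0.$$

Split $\theta V=g1_{E^c}+g1_E+\theta V'$, and use convexity with the weights $1-2\delta$, $\delta$, $\delta$. By Lemma A.2(ii), the first part contributes at most $v$ for each $i\in I_l$. By Lemma A.2(i), the second contributes $o(1)$ on average. The third contributes at most $\eta/2$ on average. So $(I_l,z_l)$ is not bad, and (5.4) follows.

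**Step 4: no path collects much excess.** Put $m^*=m(2D+1)^d$. Let $\mathcal G$ be the event that the following hold for all $|z|\le K_1T$.

1. $e(i,z)\le C_0$ for all $i$.
2. $(I,z)$ is not bad, where $I$ is the block of level $J$.
3. For every $j<J$ and every block $I'$ of level $j+1$, at most $m^*$ sites within distance $M^{j+2}$ of $z$ are bad for some block $I\subset I'$ of level $j$.

By Lemma A.4 with squared radius a large multiple of $n$, the first condition fails with probability at most $e^{-a_2e^Xn}$, for a suitable constant $C_0$. By (5.4) with one site, the second fails with probability at most $\exp\{(dX-a_2e^X)n+o(n)\}$.

If the third condition fails, then $m$ of the sites concerned are at mutual distance at least $D$. By (5.4), this has probability at most
$$\exp\Big\{(d+1)Xn+m\big(dj\sigma+(2d+1)\sigma-a_2e^{j\sigma}\big)n+o(n)\Big\}.$$
The constant $d/e$ enters here. Since $e^x\ge ex$ and $e^x\ge1$,
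$$a_2e^x\ge dx+\Delta\qquad(x\ge0).$$
The coefficient of $mn$ is therefore at most $-\Delta/2$. Choosing $m$ large, we obtain
$$\mathbb P(\mathcal G^c)\le\exp\{-(a_2e^X-dX-1)\,n\}.\tag{5.5}$$

Now work on $\mathcal G$ and take $(z_i)\in\mathcal Z$. Call a block of level $j+1$ *fast* if the variation of the sequence inside it exceeds $M^{j+2}$. At most $JK_1T/M$ indices lie in fast blocks, and each contributes at most $C_0$.

For any other index $i$, let $I_j(i)$ be the block of level $j$ containing it. If $(I_0(i),z_i)$ is not bad, then $e(i,z_i)\le\eta$. Otherwise, by condition 2, there is $j<J$ such that $(I_j(i),z_i)$ is bad and $(I_{j+1}(i),z_i)$ is not.

Fix a block $I'$ of level $j+1$ that is not fast. By condition 3, the indices of this last kind in $I'$ use at most $m^*$ sites. None of these sites is bad for $I'$, so their total contribution is at most $m^*\eta|I'|$. Summing over blocks and levels,
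$$\frac1{M^J}\sum_ie(i,z_i)\le\eta(1+Jm^*)+\frac{C_0JK_1T_0}M\le2\varepsilon,\tag{5.6}$$
if $\eta=\varepsilon/(1+Jm^*)$ and $n$ is large.

**Step 5: restoring $f$.** The equilibrium measure of $[0,1]$ for the kernel $|s-s'|^{-\alpha_0}$ has constant potential on $[0,1]$, and this constant is at least $1$. Hence there is $k\in\mathcal H$ such that $\theta k=f$ on $[0,T]\times\mathbb R^d$ and
$$\tfrac12\|k\|^2\le a_1T^{\alpha_0}n=a_1(e^X+o(1))\,n.$$
For large $X$ we have $a_2e^X-dX-1>a_1e^X$. By (5.5) and Lemma A.4(iii), the event $\mathcal G$ has probability tending to $1$ for $W=\theta V+f$ as well.

By (5.3) and (5.6), $G_T(\theta V+f)\le T(v+4\varepsilon)$ with probability at least $1/2$. Then (2.3) gives
$$\mathcal P_\theta^T(f)\le v+4\varepsilon+C\sqrt{Xe^{-X}}+o(1),$$
uniformly in $f$. Insert this in (5.2). Let $n\to\infty$, then $J\to\infty$, and finally $\varepsilon\to0$. This proves (5.1) and Theorem 1.3. ∎

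*Proof of Corollary 1.4.* The limit in Theorem 1.3 violates concavity at the three points $0$, $d/e$ and $2d/e$. Thus $\Psi$ is not concave for small $\alpha_0$, and $\Psi^{-1}$ is not convex.

The function $\widehat\Psi$ is the concave envelope of $\Psi$, so $\Psi<\widehat\Psi$ on an open interval. A supporting line of $\widehat\Psi$ at a point of this interval has a positive slope $1/q$. Since $\Psi$ is continuous and sublinear, this line touches its graph at two distinct points $a'$ and $a''$. Both $\Psi(a')$ and $\Psi(a'')$ are subgradients of $\Lambda$ at $q$, and they are different. ∎

## Appendix

### A.1. Feynman–Kac bounds

For a potential $W$, put $\psi(s,x)=\int_0^\infty e^{-r}P_rW(s+r,\cdot)(x)\,dr$. When $W$ is smooth, Itô's formula gives
$$A_{s,t}(W)=\psi(s,B_s)-\psi(t,B_t)+\int_s^t\psi(r,B_r)\,dr+\int_s^t\nabla\psi(r,B_r)\cdot dB_r.\tag{A.1}$$
We use this as the definition of $A_{s,t}$ in two cases: for $W\in L^2(\mathbb R;\mathcal H_\gamma)$, and for $W$ in the completion of the smooth compactly supported potentials under
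$$N(W)=\sup_{s,x}\frac{|\psi(s,x)|+|\nabla\psi(s,x)|}{(1+|s|+|x|)^{1/2}}.$$
In both cases (A.1) is the limit of the mollified integrals, so it agrees with the usual definition.

**Lemma A.1.** *The noise $V$ belongs to this Banach space. Every moment of $N(V)$ is bounded uniformly in $\alpha_0\le\bar\alpha_0$. With $N=N(W)$ and $t\ge1$,*
$$\sup_{x\in Q_0}|F_t^x(W)|\le Ct^3(N+N^4).$$
*The unit-time Feynman–Kac kernel from $x\in Q_0$ to $y\in Q_z$ is at least $\exp\{-C(1+|z|)^2(1+N)\}$.*

*Proof.* Let $\nu_0$ and $\mu$ be the spectral measures in time and in space. Their masses on a ball of radius $A$ are at most $CA^{\alpha_0}$ and $CA^\alpha$. Since $2\bar\alpha_0+\alpha<2$, for small $\epsilon>0$ we have
$$\iint\frac{(1+|\xi|^2)(1+|\tau|+|\xi|^2)^\epsilon}{\tau^2+(1+|\xi|^2)^2}\,\nu_0(d\tau)\,\mu(d\xi)\le C.$$
For $W=V$, the fields $\psi$ and $\nabla\psi$ are therefore stationary Gaussian fields that are Hölder continuous in $L^2$. Kolmogorov's criterion and a sum over unit cubes give the first assertion.

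Next, use $\mathbb E_xe^{Y+\mathsf M}\le(\mathbb E_xe^{2Y+2\langle\mathsf M\rangle})^{1/2}$, where $\mathsf M$ is the martingale in (A.1) and $Y$ is the sum of the other terms. The exponent on the right is at most $Ct(N+N^2)(t+\sup_{s\le t}|B_s|)$. This gives the upper bound on $F_t^x$. The lower bound follows from $F_t^x(W)\ge-F_t^x(-W)$.

For the kernel, apply Jensen's inequality to (A.1) under the Brownian bridge. Its drift at time $s$ has $L^2$ norm at most $|y-x|+C(1-s)^{-1/2}$, which is integrable. ∎

Write $|g|_t^2=t^{-1}\int_0^t\|g(s)\|_\gamma^2\,ds$.

**Lemma A.2.** (i) *For $t\ge1$,*
$$\sup_xF_t^x(g)\le Ct\big(|g|_t+|g|_t^2\big).$$
*There is $\beta>0$ such that the same bound holds for $g-P_\epsilon g$, $0<\epsilon\le1$, with $|g|_t$ replaced by $\epsilon^\beta|g|_t$.*

(ii) *Let $v>\pi(a)$. For all large $t$ and every $K'$, there is $R_0$ with the following property. Suppose that $\sup_s\|g(s)\|_\gamma\le K'$, and that $g$ agrees on $[0,t]\times B(z,R_0)$ with some $g'$ satisfying $\sup_s\|g'(s)\|_\gamma^2\le2a$. Then $G_t^z(g)\le vt$.*

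*Proof.* Fourier transformation gives
$$\|P_rf\|_\infty\le Cr^{-\alpha/4}\|f\|_\gamma,\qquad\|\nabla P_rf\|_\infty\le Cr^{-1/2-\alpha/4}\|f\|_\gamma.$$
Form $\psi$ from $g1_{[0,t]}$. Since $\alpha<2$, the inequalities of Cauchy–Schwarz and Young give
$$\|\psi(0)\|_\infty+\int_0^t\|\psi(s)\|_\infty ds\le Ct|g|_t,\qquad\int_0^t\|\nabla\psi(s)\|_\infty^2ds\le Ct|g|_t^2.$$
Now (i) follows from (A.1). The operator $1-P_\epsilon$ contributes an additional factor $C(\epsilon/r)^\beta$, which is harmless if $\beta<(2-\alpha)/4$.

For (ii), first consider $g'$. By (i) and the Cauchy–Schwarz inequality, paths that end farther than $t^4$ from $z$ are negligible. Split off the first unit of time by Hölder's inequality with weight $\delta$. On the remaining interval, the energy inequality (as in [4, Lemma A.1]) and (1.3) bound the $L^2$ operator norm of the propagator by $\exp\{t\pi(a/(1-\delta)^2)\}$. Therefore
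$$G_t^z(g')\le t\,\pi\big(a/(1-\delta)^2\big)+C_\delta+C\log t.$$
For small $\delta$ and large $t$, this is at most $vt-1$.

For $g$, the paths that stay in $B(z,R_0)$ see only $g'$. The others contribute at most $C\exp\{Ct(1+K'^2)-cR_0^2/t\}$, which is at most $1$ for large $R_0$. ∎

### A.2. The Cameron–Martin space

**Lemma A.3.** *Let $h\in\mathcal H$ and $k_0=2^{\alpha_0}/(1-\alpha_0)$.*

(i) *For measurable $E\subset\mathbb R$, $\ \int_E\|h(s)\|_\gamma^2\,ds\le k_0|E|^{1-\alpha_0}\|h\|^2$.*

(ii) *Convolution in time with the Gaussian kernel of variance $\epsilon$ changes $h$ by at most $C\epsilon^{(1-\alpha_0)/4}\|h\|$ in $L^2(\mathbb R;\mathcal H_\gamma)$.*

(iii) *The inner product of $h$ with its spatial translate by $x$ tends to $0$ as $|x|\to\infty$.*

(iv) *Let $\Pi_z$ be the orthogonal projection in $\mathcal H_\gamma$ onto the closure of $\{\gamma*\phi:\phi\in C_c^\infty(B(z,R_0))\}$. Then $\Pi_zf=f$ on $B(z,R_0)$, and $\|\Pi_z\Pi_{z'}\|\to0$ as $|z-z'|\to\infty$.*

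*Proof.* The best constant in (i) is the norm of the kernel $|s-s'|^{-\alpha_0}$ on $L^2(E)$. By Schur's test, this is at most $k_0|E|^{1-\alpha_0}$. Part (ii) follows from $|\tau|^{\alpha_0-1}(1-e^{-\epsilon\tau^2/2})^2\le C\epsilon^{(1-\alpha_0)/2}$. Part (iii) is the Riemann–Lebesgue lemma.

The first claim in (iv) follows from $\langle f,\gamma*\phi\rangle_\gamma=\int f\phi$. For type (III), the subspaces are orthogonal when the balls are disjoint. For type (I), $\gamma(x-y)$ and its derivatives are $O(|z-z'|^{-\alpha})$ near the two balls, while $\|\phi\|_{H^{-d}}\le C\|\gamma*\phi\|_\gamma$. For type (II), enclose the balls in cubes and use the tensor structure. The one-dimensional case of type (I) then applies in a coordinate in which $z-z'$ is large. ∎

### A.3. Gaussian inequalities

**Lemma A.4.** (i) (Kwapień [14]) *The median of an integrable convex function of $V$ is at most its mean.*

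(ii) (Borell [1]) *If $\mathbb P(V\in\mathcal A)\ge1/2$, then with probability at least $1-e^{-r^2/2}$ one can write $V=V'+h$ with $V'\in\mathcal A$ and $\|h\|\le r$. If instead $\mathbb P(V\in\mathcal A)\ge e^{-\varrho^2/2}$, the same holds with $\|h\|\le r+\varrho$.*

(iii) *If $\mathbb P(V\in\mathcal A)\le e^{-\varrho^2/2}$ and $\|k\|<\varrho$, then $\mathbb P(V+k\in\mathcal A)\le e^{-(\varrho-\|k\|)^2/2}$.*

Part (iii) follows from the Cameron–Martin formula and Hölder's inequality, with exponent $\varrho/\|k\|$ on the density.
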